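# Exact tail asymptotics for U-statistics of any order for uniformly ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the tail of a U-statistic of a uniformly ergodic Markov chain up to a factor $1+o(1)$. The order, the degree of degeneracy and the initial distribution are arbitrary. The kernels are only bounded and measurable, and may depend on the indices. Let $T$ be the normalized statistic, $r$ its rank, and $Z$ the Gaussian chaos attached to its leading term, which we assume is not negligible. We prove that $\mathbb P(T>x)\sim\mathbb P(Z>x)$ for $1\ll x\ll n^{r/6}$. In the whole range $1\ll x\ll n^{r/2}$ we find the exact correction. It is given by a finite-dimensional Laplace integral in general, and by a Cramér series when the leading form has a non-degenerate maximum. We also prove a two-sided non-asymptotic inequality with the exact exponent. Neither range can be enlarged. The proof uses a total variation bound on cumulants, a Gaussian localization in finitely many directions and exponential tilting.

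## 1 Introduction

Many nonparametric tests reject when a statistic of the form
$$U=\sum_{i_1,\dots,i_m}h_{i_1,\dots,i_m}(X_{i_1},\dots,X_{i_m})$$
is large. Multiple testing and adaptive procedures need the probability of this event far in the tail.

For independent variables, upper bounds are well understood through the work of Arcones and Giné [3], Giné, Latała and Zinn [16], Houdré and Reynaud-Bouret [20] and Adamczak [1]. These bounds lose a constant in the exponent, so they may miss the probability by an exponentially large factor. For sums, the exact answer is Cramér's theorem [10], which has analogues for non-degenerate U-statistics [7, 25]. Less is known in the degenerate case. Logarithmic asymptotics were obtained in [13, 23]. The additive error bounds of [4, 17] are optimal, but do not resolve probabilities below $1/n$. Drton, Han and Shi [11] obtained a relative error estimate in rank two, under conditions on the spectrum of the kernel.

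Under dependence, exponential inequalities for a fixed kernel were proved in [19, 26]. Duchemin, De Castro and Lacour [12] treated index-dependent canonical kernels of order two, for uniformly ergodic Markov chains with a dominated transition kernel. For $1\le t\le n$, their result bounds the centered statistic by $Cnt\log n$ with probability $1-Ce^{-t}\log n$.

In this paper we determine the tail itself. We keep the bounded index-dependent kernels of [12], allow every order and every rank, and assume only uniform ergodicity of the chain. We prove an analogue of Cramér's theorem in the entire moderate deviation range. To our knowledge, it is new for degenerate U-statistics of i.i.d. variables as well.

### 1.1 Outline

Section 2 gives the assumptions. Section 3 states the results, shows that their ranges are optimal and compares them with earlier work. Section 4 contains the proofs. Three technical lemmas are proved in the Appendix.

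## 2 Assumptions and notations

Let $(X_i)_{i\ge1}$ be a Markov chain with transition kernel $P$ on a countably generated space $E$, with any initial distribution. For a signed measure $\nu$, $\|\nu\|_{\rm TV}$ is the total mass of $|\nu|$.

### 2.1 Uniform ergodicity

**Assumption 1.** There are a probability measure $\pi$ and constants $L\ge1$, $\rho\in(0,1)$ such that $\|P^k(z,\cdot)-\pi\|_{\rm TV}\le L\rho^k$ for all $z\in E$ and $k\ge0$.

### 2.2 Bounded kernels and their rank

The sum defining $U$ runs over $[n]^m$. Ordinary U-statistics correspond to kernels that vanish unless $i_1<\dots<i_m$. Put $S=[n]\times E$. We regard the array of kernels as one measurable function $h$ on $S^m$, and we symmetrize it.

For a bounded function $b$ on $S^k$, write $b(w_1,\dots,w_k)=\int b\,d(w_1\otimes\dots\otimes w_k)$ and $b(w^k)=b(w,\dots,w)$. Let
$$\bar\pi=\frac1n\sum_{i=1}^n\delta_i\otimes\pi,\qquad v=\frac1{\sqrt n}\sum_{i=1}^n\delta_i\otimes(\delta_{X_i}-\pi),\qquad h_k=\binom mk h(\bar\pi^{m-k},\cdot).$$
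The Hoeffding decomposition is $U=\sum_{k=0}^m n^{m-k/2}h_k(v^k)$.

**Assumption 2.** We have $\|h\|_\infty\le1$. For some $r\in[m]$, called the rank, $h_k(w^k)=0$ whenever $1\le k<r$ and $w$ gives mass zero to each set $\{i\}\times E$.

Canonical kernels have $r=m$, and the rank condition is empty for $r=1$. The normalized statistic is
$$T=n^{r/2-m}(U-n^mh_0)=T(v),\qquad\text{where}\quad T(w)=\sum_{k=r}^m n^{(r-k)/2}h_k(w^k).$$

### 2.3 The Gaussian counterpart

Let $\Sigma$ be the covariance of $v$. It is a signed measure on $S^2$, and $\|\Sigma\|_{\rm TV}$ is bounded in terms of $L,\rho$. For bounded $f$, put $\|f\|_\Sigma^2=\Sigma(f,f)=\operatorname{Var}v(f)$, and let $\Sigma f$ be the measure $\Sigma(f,\cdot)$.

Let $\mathcal H$ be the completion of these measures for the norm $\|\Sigma f\|=\|f\|_\Sigma$. It is a Hilbert space of measures, with $\|w\|_{\rm TV}^2\le\|\Sigma\|_{\rm TV}\|w\|^2$. A bounded kernel $b$ defines a Hilbert–Schmidt form on $\mathcal H$. We write $\|b\|_{\rm op}$ for the supremum of $|b(w_1,\dots,w_k)|$ over unit vectors.

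Let $G$ be the centered Gaussian process with covariance $\Sigma$. For $b=f_1\otimes\dots\otimes f_k$, put $b(G^k)=\prod_jG(f_j)$. By Wick's formula, $\mathbb E\,b(G^k)^2$ is the integral of $b\otimes b$ against a finite measure. The definition therefore extends by linearity and $L^2$ approximation to all bounded $b$. The Wick and Cameron–Martin formulas extend with it. We set
$$Z=h_r(G^r).$$

**Assumption 3.** $\lambda:=\sup_{\|w\|\le1}h_r(w^r)\ge\lambda_0$ for some $\lambda_0>0$.

We write
$$J_*=\min\{\tfrac12\|w\|^2:h_r(w^r)\ge1\}=\tfrac12\lambda^{-2/r}.$$
The minimum is attained because $w\mapsto h_r(w^r)$ is weakly continuous on bounded sets.

### 2.4 Additional assumption for the Cramér series

**Assumption 4.** The set $\mathcal M$ of minimizers is $\{w_*\}$ if $r$ is odd and $\{\pm w_*\}$ if $r$ is even. Moreover, $\frac12\|w\|^2\ge J_*+\lambda_0\operatorname{dist}(w,\mathcal M)^2$ whenever $h_r(w^r)=1$.

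After decreasing $\lambda_0$, this is automatic for $r=1$. For $r=2$ it means that the top eigenvalue is simple and separated from the others. It is used only in Theorem 4.

## 3 Main results

### 3.1 Preliminary comments

Constants $c,C$ depend only on $(m,L,\rho,\lambda_0)$, and $C_\eta$ may also depend on $\eta$. We write $e^{\pm\eta}$ for a number in $[e^{-\eta},e^\eta]$. The exponent of the tail will be
$$I(x)=\inf\{\operatorname{Ent}(\mathbb Q|\mathbb P):T(\mathbb E_{\mathbb Q}v)\ge x\}.$$
Here $\mathbb Q$ ranges over all laws of $(X_1,\dots,X_n)$, and $\operatorname{Ent}$ is relative entropy. The constraint involves only the one-dimensional marginals of $\mathbb Q$.

### 3.2 Tail estimates

Assumptions 1, 2 and 3 are in force throughout. The first result is a concentration inequality with a matching lower bound.

**Theorem 1.** For $C\le x\le cn^{r/2}$,
$$c\,x^{-1/r}e^{-I(x)}\le\mathbb P(T>x)\le x^{C}e^{-I(x)}.$$
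In this range $I(x)=\frac12(x/\lambda)^{2/r}\big(1+O(x^{1/r}/\sqrt n)\big)$.

The second identifies the zone in which the Gaussian chaos gives the exact tail.

**Theorem 2.** For every $\eta\in(0,\frac12]$ and $C_\eta\le x\le n^{r/2}/C_\eta$,
$$\left|\log\frac{\mathbb P(T>x)}{\mathbb P(Z>x)}\right|\le2\eta+C_\eta\frac{x^{3/r}}{\sqrt n}.$$
In particular, the ratio tends to $1$ when $x\to\infty$ and $x=o(n^{r/6})$.

Both follow from an exact formula that needs no further assumption. Put $u=x^{1/r}$. Given $K>0$ and bounded functions $\mathbf e=(e_1,\dots,e_D)$ on $S$, define for $y\in\mathbb R^D$
$$J(y)=\inf\Big\{u^{-2}\operatorname{Ent}(\mathbb Q|\mathbb P)+\tfrac K2\big|u^{-1}\mathbb E_{\mathbb Q}v(\mathbf e)-y\big|^2:\ T(\mathbb E_{\mathbb Q}v)\ge x\Big\},$$
$$J_0(y)=\inf\Big\{\tfrac12\|w\|^2+\tfrac K2|w(\mathbf e)-y|^2:\ w\in\mathcal H,\ h_r(w^r)\ge1\Big\}.$$

**Theorem 3.** Let $\eta\in(0,\frac12]$. There are $K\le C$, $D\le C_\eta$, functions $\mathbf e$, a compact set $\mathcal Y\subset\mathbb R^D$ and a continuous function $a:\mathcal Y\to[1/C_\eta,C_\eta]$, all independent of $x$, such that for $C_\eta\le x\le n^{r/2}/C_\eta$,
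$$\mathbb P(T>x)=e^{\pm\eta}u^{D-1}\!\int_{\mathcal Y}a(y)e^{-u^2J(y)}dy,\qquad \mathbb P(Z>x)=e^{\pm\eta}u^{D-1}\!\int_{\mathcal Y}a(y)e^{-u^2J_0(y)}dy.$$

The function $a$ is the Gaussian determinant given in (11). Under Assumption 4 the integrals can be evaluated.

**Theorem 4.** Suppose also that Assumption 4 holds. There is a power series $\Psi(z)=\sum_{j\ge3}c_jz^j$, independent of $x$, with $|c_j|\le C^j$ and the following property. Put $\varepsilon=x^{1/r}/\sqrt n$. As $x\to\infty$ with $x=o(n^{r/2})$,
$$\frac{\mathbb P(T>x)}{\mathbb P(Z>x)}=(1+o(1))\times\begin{cases}e^{n\Psi(\varepsilon)}&\text{if $r$ is odd},\\[2pt] \frac12\big(e^{n\Psi(\varepsilon)}+e^{n\Psi(-\varepsilon)}\big)&\text{if $r$ is even}.\end{cases}$$
With $\phi_*=2J_*h_r(w_*^{r-1},\cdot)$ and $h_{m+1}=0$, the first coefficient is
$$c_3=\frac{\sqrt n}{6}\,\mathbb E\big(v(\phi_*)-\mathbb Ev(\phi_*)\big)^3+\frac{2J_*}{r}h_{r+1}(w_*^{r+1}).$$

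All limits are uniform over chains and kernels with given $(m,L,\rho,\lambda_0)$.

### 3.3 Discussion

#### 3.3.1 Kernels satisfying the assumptions

Consider the U-statistic of a fixed bounded symmetric kernel of rank $r$. Let $\tilde h$ be this kernel integrated against $\pi$ in $m-r$ variables, and let $\Sigma_\infty$ be the long-run covariance of the chain. Testing with time-independent functions shows that Assumption 3 holds for large $n$ if $\tilde h((\Sigma_\infty f)^r)>0$ for some bounded $f$. Unless this form vanishes identically, the theorems therefore apply to $U$ or to $-U$.

Assumption 3 excludes arrays of rank $r\ge2$ with $\|h_r\|_{\rm op}\to0$, such as the example with forgetting factors in [12]. We do not treat those arrays or unbounded kernels, and our constants are not explicit.

#### 3.3.2 The ranges are optimal

Take i.i.d. variables and $T=v(\sigma)^r$, where $\sigma$ is bounded and centered with a nonzero third moment. Then $c_3$ is a nonzero constant. By Theorem 4, the ratio in Theorem 2 does not tend to $1$ at $x=n^{r/6}$.

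Next let $\pi$ be Lebesgue measure on $[0,1]$, and take the stationary chain with $P(z,\cdot)=\frac12\delta_z+\frac12\pi$. Let $\sigma$ be a centered function with values $\pm1$, and put
$$h_{i,j}(z,z')=\tfrac12\mathbf 1_{z=z'}+\tfrac18\sigma(z)\sigma(z')\quad\text{for all }i,j.$$
Assumptions 1–3 hold with $r=2$. Every $\mathbb Q\ll\mathbb P$ has atomless marginals, so $T(\mathbb E_{\mathbb Q}v)\le n/8$ and $I(n/4)=\infty$. Yet $\mathbb P(T>n/4)\ge2^{1-n}$, because the chain may never move. Thus the restriction $x\le cn^{r/2}$ in Theorem 1 is necessary.

#### 3.3.3 The independent setting

For i.i.d. variables and $m=1$, Theorem 4 is Cramér's theorem.

For $r\le2$, the condition $x\to\infty$ in Theorem 2 can be dropped. Indeed, the moments of $T$ and $Z$ differ by $o(1)$ by Lemma 2 below. Also, $Z$ has a uniformly bounded exponential moment and a uniformly continuous distribution function.

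For a fixed kernel of rank two and i.i.d. data, one may replace $Z$ by the weighted chi-square limit when $x=o(n)$. This follows from Zolotarev's tail formula [27]: the eigenvalues agree up to a factor $1+O(1/n)$, apart from extra ones whose squares sum to $O(1/n)$.

### 3.4 Connections with the literature

The closest result is that of Drton, Han and Shi [11]. It concerns i.i.d. data and a fixed kernel of rank two, with nonnegative summable eigenvalues and uniformly bounded eigenfunctions. Its range is $x=o(n^\theta)$, where $\theta\le1/3$ depends on the decay of the eigenvalues. Theorem 2 gives $\theta=1/3$ without these conditions, and Theorems 3 and 4 continue to $x=o(n)$. Sharper error terms are known for finite-dimensional quadratic forms of i.i.d. vectors [15], and norms of sums in Hilbert space are studied in [28].

Nikitin and Ponikarov [23] found a series of the same kind as $\Psi$ in the logarithmic asymptotics of i.i.d. statistics of rank two. Exact Laplace asymptotics for smooth functionals at the large deviation scale are due to Bolthausen [5], and to Bolthausen, Deuschel and Tamura [6] for Markov processes. Theorem 1 is a mean-field formula in the sense of Chatterjee and Dembo [9], with a logarithmic error.

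Several ideas in the proof are borrowed. Tilting is Cramér's method, and reduction to finite dimension appears in [5]. Localizing a few directions with Gaussian noise is a form of the Hubbard–Stratonovich transform, used in [14, 21]. Lemma 1 is a measure-valued version of the cumulant bounds in [24]. The comparison of moments in Lemma 2 is in the spirit of [8].

## 4 Proofs

Fix $\eta$, and put $u=x^{1/r}$ and $\varepsilon=u/\sqrt n$. We assume that $u$ is large and $\varepsilon$ is small in terms of $\eta$. The symbol $o(1)$ refers to $u\to\infty$ and $\varepsilon\to0$ with $\eta$ fixed, uniformly in all other data. Define
$$F(\nu)=u^{-r}T(u\nu)=\sum_{k=r}^m\varepsilon^{k-r}h_k(\nu^k),$$
so that $\{T>x\}=\{F(v/u)>1\}$. The derivative $F'(\nu)$ is a bounded function on $S$.

### 4.1 Tools and main steps

Let $\kappa_l$ be the $l$-th cumulant measure of $v$. Its integral against $f_1\otimes\dots\otimes f_l$ is the joint cumulant of $v(f_1),\dots,v(f_l)$. For real bounded $f$, let $\mathbb P_f$ have density proportional to $e^{v(f)}$. Put
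$$\mu_f=\mathbb E_fv,\qquad \xi=v-\mu_f,\qquad \Lambda_f(\psi)=\log\mathbb E_fe^{\xi(\psi)}.$$

**Lemma 1.** We have $\|\kappa_1\|_{\rm TV}\le C/\sqrt n$, and $\|\kappa_l\|_{\rm TV}\le l!\,C^ln^{1-l/2}$ for $l\ge2$. If $f$ is real, $\psi$ is complex, and both are bounded by $c\sqrt n$, then
$$|\Lambda_f(\psi)-\tfrac12\Sigma(\psi,\psi)|\le C\|\psi\|_\infty^2(\|f\|_\infty+\|\psi\|_\infty)/\sqrt n.\tag1$$
Moreover, for every bounded $b$ on $S^N$ with $1\le N\le n$,
$$\big|\mathbb E_f\,b(\xi^N)e^{\xi(\psi)}\big|\le\|b\|_\infty\,|e^{\Lambda_f(\psi)}|\,(C\sqrt N)^Ne^{C\sqrt N\|\psi\|_\infty}.\tag2$$

In the next two lemmas $A\ge1$ is fixed, $f$ is real with $\|f\|_\infty\le Au$, and $o(1)$ may depend on $A$.

**Lemma 2.** Let $b$ be symmetric on $S^k$, with $1\le k\le m$ and $\|b\|_\infty\le A$. For $1\le p\le Au^2$,
$$\|b(\xi^k)\|_{L^p(\mathbb P_f)}\le(C\|b\|_{\rm op}+o(1))\,p^{k/2}+CA\,p^{(k-1)/2}.$$
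Each mixed moment of fixed order of such variables differs by $o(1)$ from the corresponding moment of the variables $b(G^k)$.

**Lemma 3.** If $\mathcal E=\operatorname{Ent}(\mathbb Q|\mathbb P_f)\le Au^2$, then $\mathbb E_{\mathbb Q}\xi=\Delta_1+\Delta_2$, with $\Delta_1\in\mathcal H$, $\|\Delta_1\|\le\sqrt{2\mathcal E}$ and $\|\Delta_2\|_{\rm TV}\le o(1)\sqrt{\mathcal E}$.

**Splitting the kernel.** Let $\delta>0$ be small in terms of $\eta$. The bounded kernel
$$\Gamma(z,z')=\int h_r(z,z_2,\dots,z_r)h_r(z',z_2',\dots,z_r')\prod_{j=2}^r\Sigma(dz_j,dz_j')$$
defines the form $\Gamma(w,w)=\|h_r(w,\cdot)\|_{\rm HS}^2$ on $\mathcal H$, whose trace is at most $C$. Let $w_1,\dots,w_D$ be orthonormal eigenvectors for all its eigenvalues $\sigma_j>\delta^2$. Then $D\le C/\delta^2$.

The functions $e_j=\Gamma(w_j,\cdot)/\sigma_j$ are bounded by $C/\delta^2$ and satisfy $\Sigma e_j=w_j$. For any measure $\nu$, put
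$$\Pi\nu=\sum_j\nu(e_j)w_j,\qquad F^\flat(\nu)=h_r((\Pi\nu)^r),\qquad F^\sharp=F-F^\flat.$$
On $\mathcal H$, the map $\Pi$ is an orthogonal projection. Replacing the arguments one at a time shows that $h_r-h_r\circ\Pi^{\otimes r}$ has operator norm at most $r\delta$.

Suppose that $0\le s\le4J_*$, and that $\nu$ is within $o(1)$ in total variation of some $w\in\mathcal H$ with $\|w\|^2\le3J_*$. Then
$$F^\sharp(\nu+\Delta)=\sum_{k=0}^mb_k(\Delta^k),\qquad\|b_k\|_\infty\le C_\eta,\qquad\|b_k\|_{\rm op}\le C\delta+o(1).\tag3$$
With $g=sF'(\nu)$, Taylor's formula gives, for any measure $\xi$,
$$su^2\big(F(\nu+\xi/u)-F(\nu)\big)=u\,\xi(g)+R^\flat+R^\sharp,\qquad R^\sharp=s\sum_{k\ge2}u^{2-k}b_k(\xi^k).\tag4$$
Here $R^\flat$ is a polynomial in $\xi(\mathbf e)$ with bounded coefficients. For every $C_0$ there is $C_1$, independent of $\delta$, such that
$$|R^\flat|\le C_1|\xi(\mathbf e)|^2\quad\text{if }|\xi(\mathbf e)|\le C_0u.\tag5$$

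We take $C_0$ large in terms of $(m,L,\rho,\lambda_0)$, and then set
$$K=2C_1+2,\qquad\gamma=J_*/(4K),\qquad\mathcal Y=\{y:J_0(y)\le J_*+\gamma\}.$$
The set $\mathcal Y$ is compact and lies in a ball of radius $C$. The parameter $\delta$ is chosen last. The theorems rest on two propositions, proved in Sections 4.3 and 4.4.

**Proposition 1.** Let $y\in\mathcal Y$.

(a) The problem $J_0(y)$ has a unique minimizer $w_0$, which is uniformly continuous in $y$. It satisfies $h_r(w_0^r)=1$ and $w_0=\Sigma\phi_0$, where
$$\phi_0=g_0-K(w_0(\mathbf e)-y)\cdot\mathbf e,\qquad g_0=s_0\,r\,h_r(w_0^{r-1},\cdot),\qquad c\le s_0\le\tfrac{15}4J_*.$$
Moreover $c\le\|g_0\|_\Sigma\le C$, and the kernel
$$\mathsf A=s_0\,r(r-1)h_r(w_0^{r-2},\cdot,\cdot)-K\sum_je_j\otimes e_j$$
satisfies $\mathsf A\le\frac12\mathrm{Id}$ on $\mathcal H$.

(b) There are $\phi,s$ with $\|\phi-\phi_0\|_\infty+|s-s_0|\le C_\eta\varepsilon$ such that $\nu=\mu_{u\phi}/u$ satisfies
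$$\phi=sF'(\nu)-K(\nu(\mathbf e)-y)\cdot\mathbf e,\qquad F(\nu)=1.\tag6$$
The infimum $J(y)$ is attained at $\mathbb P_{u\phi}$, and $|J(y)-J_0(y)|\le C_\eta\varepsilon$. In the interior of $\mathcal Y$, the derivatives of orders one to three of $J_0$ are bounded by $C_\eta$, and those of $J-J_0$ by $C_\eta\varepsilon$.

**Proposition 2.** For $y\in\mathcal Y$,
$$p(y):=\mathbb E\Big[\mathbf 1_{T>x}\,e^{-\frac K2|v(\mathbf e)-uy|^2}\Big]=e^{\pm\eta/2}\,u^{-1}a_0(y)\,e^{-u^2J(y)}.$$
The function $a_0$ takes values in $[1/C_\eta,C_\eta]$, is uniformly continuous, and does not depend on $x$. The same formula holds with $(Z,G,J_0)$ in place of $(T,v,J)$.

### 4.2 Proofs of Theorems 1–4

**Proof of Theorem 3.** Let $\zeta$ be an independent standard Gaussian vector in $\mathbb R^D$, and put $V=(v(\mathbf e)+\zeta/\sqrt K)/u$. Then
$$\mathbb P(T>x,V\in\mathcal Y)=(Ku^2/2\pi)^{D/2}\int_{\mathcal Y}p(y)\,dy.$$
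Proposition 2 evaluates this, with $a=(K/2\pi)^{D/2}a_0$. If $y_*$ minimizes $J_0$, then $J_0(y)\le J_*+\frac K2|y-y_*|^2$. Hence the last probability is at least $e^{-u^2(J_*+\gamma/4)}$. It suffices to prove
$$\mathbb P(T>x,V\notin\mathcal Y)\le C_\eta e^{-u^2(J_*+\gamma/2)}.\tag7$$

Apply (3) at $\nu=\kappa_1/u$, and Lemma 2 with $f=0$ and $p=2J_*u^2$. By Markov's inequality, $|F^\sharp(v/u)|\le C\delta$ outside an event of probability $e^{-2J_*u^2}$.

Outside that event, $T>x$ implies that $w=(1-C\delta)^{-1/r}\Pi v/u$ satisfies $h_r(w^r)\ge1$. Using this $w$ in the definition of $J_0$ gives
$$J_0(V)\le(1+C\delta)\frac{|v(\mathbf e)|^2+|\zeta|^2}{2u^2}.$$
For small $\delta$, the event $V\notin\mathcal Y$ therefore forces $|v(\math e)|^2+|\zeta|^2\ge2u^2(J_*+3\gamma/4)$. The vector $(v(\mathbf e),\zeta)$ has identity covariance. Chernoff's bound, using (1) and a fine finite net of the unit sphere of $\mathbb R^{2D}$, now gives (7). The argument for $Z$ is identical. ∎

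**Proof of Theorem 2.** Combine Theorem 3 with $|J-J_0|\le C_\eta\varepsilon$. ∎

**Proof of Theorem 1.** Take $\eta=1/2$. By definition $u^2J\ge I(x)$,, which gives the upper bound. We also get $I(x)\le u^2(J_*+C\varepsilon)$.

Let $\mathbb Q$ be feasible for $I(x)$, with entropy at most $I(x)+\varepsilon$, and put $y_1=\mathbb E_{\mathbb Q}v(\mathbf e)/u$. By Lemma 3 with $f=0$, the measure $\mathbb E_{\mathbb Q}v/u$ is within $o(1)$ of some $w\in\mathcal H$ with $\frac12\|w\|^2\le J_*+o(1)$ and $h_r(w^r)\ge1-o(1)$. Thus $J_0(y_1)\le J_*+o(1)$, and the ball of radius $1/u$ around $y_1$ lies in $\mathcal Y$.

On that ball, $u^2J\le I(x)+\varepsilon+K/2$. Theorem 3 gives the lower bound. Finally, $I(x)+\varepsilon\ge u^2J(y_1)\ge u^2(J_*-C\varepsilon)$, which completes the estimate of $I(x)$. ∎

**Proof of Theorem 4.** Assumption 4 and Proposition 1(a) give, on $\mathcal Y$,
$$J_0(y)\ge J_*+c\min_{w\in\mathcal M}|y-w(\mathbf e)|^2.$$
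So $J_0$ has non-degenerate minima at the interior points $w(\mathbf e)$, $w\in\mathcal M$. These points are separated because $F^\flat(w)\ge1-C\delta$. For even $r$, both $a$ and $J_0$ are even functions.

By Proposition 1(b), $J$ has a unique critical point $y_w$ near each $w(\mathbf e)$. Laplace's method and Theorem 3 yield
$$\frac{\mathbb P(T>x)}{\mathbb P(Z>x)}=e^{\pm2\eta}\,\frac{1+o(1)}{|\mathcal M|}\sum_{w\in\mathcal M}e^{u^2(J_*-J(y_w))}.\tag8$$

It remains to identify $J(y_w)$. Put
$$\bar\Lambda_\varepsilon(\phi)=\sum_{l\ge2}\frac{\varepsilon^{l-2}n^{l/2-1}}{l!}\kappa_l(\phi^{\otimes l}).$$
Then $\mu_{u\phi}/u=\beta+\bar\Lambda_\varepsilon'(\phi)$ with $\beta=\kappa_1/u$. The entropy of $\mathbb P_{u\phi}$ is $u^2\mathcal I$, where $\mathcal I=\bar\Lambda'_\varepsilon(\phi)(\phi)-\bar\Lambda_\varepsilon(\phi)$. Consider the system
$$\phi=sF'(\nu),\qquad F(\nu)=1,\qquad \nu=\beta+\bar\Lambda'_\varepsilon(\phi).$$
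At $(\beta,\varepsilon)=(0,0)$ it has the solution $\phi=\phi_*$, $\nu=w_*$, $s=s_*:=2J_*/r$. Assumption 4 implies that $\mathrm{Id}-s_*h_r''(w_*)\ge2\lambda_0$ on the tangent space of the constraint. By Remark 1 in Section 4.3, the solution continues analytically to a neighbourhood of $(0,0)$ of radius $c$. Let $\mathcal I(\beta,\varepsilon)$ be the corresponding value of $\mathcal I$.

This solution solves (6) with $y=\nu(\mathbf e)$. Since $\nabla J(y)=K(y-\nu(\mathbf e))$, that point is $y_{w_*}$. Hence $J(y_{w_*})=\mathcal I(\beta,\varepsilon)$. Replacing $\beta$ by $0$ changes $u^2\mathcal I$ by $O(\varepsilon)$. Define
$$\Psi(\varepsilon)=\varepsilon^2\big(J_*-\mathcal I(0,\varepsilon)\big).$$
This function does not depend on $\eta$, and the exponent for $w_*$ in (8) is $n\Psi(\varepsilon)+o(1)$.

For even $r$ and $\beta=0$, the system is invariant under $(\phi,\nu,\varepsilon)\mapsto(-\phi,-\nu,-\varepsilon)$. So the exponent for $-w_*$ is $n\Psi(-\varepsilon)+o(1)$. Finally, $\mathcal I(0,\varepsilon)$ is a stationary value of $\nu(\phi)-\bar\Lambda_\varepsilon(\phi)-s(F(\nu)-1)$. Differentiating in $\varepsilon$ at $0$ gives $c_3$. Since $\eta$ is arbitrary, the theorem follows. ∎

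### 4.3 Proof of Proposition 1

#### 4.3.1 The Gaussian problem

A minimizer $w_0$ exists by weak compactness. Since $y\in\mathcal Y$,
$$2J_*\le\|w_0\|^2\le\tfrac52J_*,\qquad K|w_0(\mathbf e)-y|\le\sqrt{2K\gamma}\le\tfrac12\|w_0\|.$$
The gradient of the constraint does not vanish, by Euler's identity. So the Lagrange equation $w_0=\Sigma\phi_0$ holds for some $s_0\ge0$. Pairing it with $w_0$ gives
$$\tfrac12\|w_0\|^2\le w_0(g_0)=s_0\,r\,h_r(w_0^r)\le\tfrac32\|w_0\|^2.$$
Thus $s_0>0$ and the constraint is active. The bounds on $s_0$ and $\|g_0\|_\Sigma$ follow, with constants independent of $K$ and $\delta$. By (3) and (5),
$$\mathsf A(w,w)\le(2C_1-K)|w(\mathbf e)|^2+C\delta\|w\|^2\le\tfrac12\|w\|^2.$$

Let $w_0+\Delta$ be feasible, with squared norm at most $3J_*$. Its objective value is
$$J_0(y)+\tfrac12\|\Delta\|^2+\Delta(g_0)+\tfrac K2|\Delta(\mathbf e)|^2.$$
Feasibility and the expansion (3)–(5), applied to $h_r$, give $\Delta(g_0)\ge-C_1|\Delta(\mathbf e)|^2-C\delta\|\Delta\|^2$. So this value is at least $J_0(y)+\frac14\|\Delta\|^2$. This proves uniqueness. Taking $w_0+\Delta=w_0(y')$ gives $\|w_0(y')-w_0(y)\|^2\le C|y'-y|$, and (a) follows.

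#### 4.3.2 Construction of the tilt

**Remark 1.** Let $\mathsf B$ be a bounded symmetric kernel and $g$ a bounded function. Suppose that $\|g\|_\Sigma\ge c$, and that $\mathrm{Id}-\mathsf B\ge c$ on $\{w\in\mathcal H:w(g)=0\}$. Then the map
$$(\psi,\sigma)\mapsto\big(\psi-\mathsf B(\Sigma\psi,\cdot)-\sigma g,\ \Sigma(\psi,g)\big)$$
is invertible on the product of the space of bounded functions with $\mathbb R$. The inverse is bounded in terms of $c$, $\|\mathsf B\|_\infty$, $\|g\|_\infty$ and $\|\Sigma\|_{\rm TV}$. Indeed, one applies $\Sigma$ to the first equation, solves for $(\Sigma\psi,\sigma)\in\mathcal H\times\mathbb R$ by coercivity, and then reads $\psi$ from the first equation.

Write $\nu=\beta+\bar\Lambda_\varepsilon'(\phi)$ as in Section 4.2, where $\|\beta\|_{\rm TV}\le C\varepsilon$. By Lemma 1, the system (6) is analytic in $(\phi,s,\beta,\varepsilon,y)$, with uniform bounds. At $(\beta,\varepsilon)=(0,0)$ it has the solution $(\phi_0,s_0)$. After rescaling $\sigma$, its linearization there is the map of Remark 1 with $\mathsf B=\mathsf A$ and $g=g_0$.

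The analytic implicit function theorem gives a locally unique solution, analytic in $(\beta,\varepsilon,y)$ on a neighbourhood of radius $1/C_\eta$. Put $f=u\phi$ and
$$\tilde J(y)=u^{-2}\operatorname{Ent}(\mathbb P_f|\mathbb P)+\tfrac K2|\nu(\mathbf e)-y|^2.$$
Then $\tilde J$ is analytic in the same parameters, and equals $J_0$ at $(\beta,\varepsilon)=(0,0)$. By Cauchy's estimates, all the bounds in (b) hold for $\tilde J$.

#### 4.3.3 Global minimality

It remains to show that $J=\tilde J$. Put $g=sF'(\nu)$. For every measure $\xi$, equation (6) gives
$$\xi(f)+\tfrac K2|u\nu(\mathbf e)+\xi(\mathbf e)-uy|^2=\tfrac K2u^2|\nu(\mathbf e)-y|^2+u\,\xi(g)+\tfrac K2|\xi(\mathbf e)|^2.\tag9$$

Let $\mathbb Q$ be feasible, with objective value at most $\tilde J(y)$. Put $\Delta=\mathbb E_{\mathbb Q}\xi$ and $\mathcal E=\operatorname{Ent}(\mathbb Q|\mathbb P_f)$. Then
$$\operatorname{Ent}(\mathbb Q|\mathbb P)=\mathcal E+\operatorname{Ent}(\mathbb P_f|\mathbb P)+\Delta(f).$$
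The left side is at most $2J_*u^2$. Lemma 3 with zero tilt, together with $\|\phi\|_\Sigma=\|w_0\|+o(1)$, gives $|\Delta(f)|\le Cu^2$. Hence $\mathcal E\le Cu^2$, with $C$ independent of $K$ and $\delta$.

Now apply Lemma 3 with tilt $f$. It gives $|\Delta(\mathbf e)|\le C_0u$ and, by (3), $|R^\sharp(\Delta)|\le\mathcal E/2$. Feasibility and (4) give $u\Delta(g)\ge-R^\flat(\Delta)-R^\sharp(\Delta)$. By (9) and (5), the objective value of $\mathbb Q$, multiplied by $u^2$, is
$$u^2\tilde J(y)+\mathcal E+u\Delta(g)+\tfrac K2|\Delta(\mathbf e)|^2\ge u^2\tilde J(y)+\mathcal E/2.$$
Therefore $\mathbb P_f$ is the minimizer. ∎

### 4.4 Proof of Proposition 2

#### 4.4.1 Change of measure

Let $f=u\phi$ and $g=sF'(\nu)$ be given by Proposition 1, and let $\xi=v-\mu_f$. Put $R=R^\flat+R^\sharp$ and $Y=u\xi(g)+R$. By (4), $\{T>x\}=\{Y>0\}$. Since $d\mathbb P/d\mathbb P_f=\exp(-\operatorname{Ent}(\mathbb P_f|\mathbb P)-\xi(f))$, identity (9) yields
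$$e^{u^2J(y)}p(y)=\mathbb E_f\Big[q(Y)\,e^{R-\frac K2|\xi(\mathbf e)|^2}\Big],\qquad q(t)=e^{-t}\mathbf 1_{t>0}.$$

By [18], there are continuous integrable functions $q_-\le q\le q_+$ with $\int(q_+-q_-)\le\eta/10$, whose Fourier transforms are supported in an interval $[-\tau,\tau]$. Here $\tau$ depends only on $\eta$.

#### 4.4.2 Truncation

Choose $M\ge12(1+\tau)$ large. By (3) and Lemma 2, we can then choose $\delta$ so small that
$$\|R^\sharp\|_{L^p(\mathbb P_f)}\le C_\eta+p/M\qquad\text{for }1\le p\le Mu^2.$$
Markov's inequality with $p=Mt/4$ gives $\mathbb P_f(|R^\sharp|>t)\le C_\eta e^{-Mt/6}$ for $0\le t\le u^2$. With $\Omega=\{|R^\sharp|\le u^2\}$, we obtain
$$\mathbb E_f\big[e^{2|R^\sharp|}\mathbf 1_\Omega\big]\le C_\eta,\qquad\mathbb P_f(\Omega^c)\le C_\eta e^{-Mu^2/6}.$$

Chernoff's bound and a $\frac12$-net of the sphere give
$$\mathbb P_f\big(|\xi(\mathbf e)|>C_0u/2\big)\le C_\eta e^{-C_0^2u^2/40}.$$
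Let $\chi:\mathbb R^D\to[0,1]$ be smooth, equal to $1$ on the ball of radius $C_0/2$, and supported in the ball of radius $C_0$. Set
$$W=\chi(\xi(\mathbf e)/u)\,e^{R-\frac K2|\xi(\mathbf e)|^2}\,\mathbf 1_\Omega.$$
We have $q(Y)e^R\le e^{-u\xi(g)}$. By (1), $\mathbb E_fe^{-2u\xi(g)}\le e^{Cu^2}$, with $C$ independent of $C_0$, $K$ and $\delta$. For large $C_0$ and $M$, Cauchy–Schwarz therefore gives
$$e^{u^2J(y)}p(y)=\mathbb E_f[q(Y)W]+O(C_\eta e^{-u^2}).$$

By Fourier inversion,
$$\mathbb E_f[q_\pm(Y)W]=\frac1{2\pi u}\int_{|t|\le\tau u}\hat q_\pm(t/u)\,\Phi(t)\,dt,\qquad\Phi(t)=\mathbb E_f\big[e^{it\xi(g)+itR/u}\,W\big].\tag{10}$$

#### 4.4.3 Decay of $\Phi$

We claim that $|\Phi(t)|\le C_\eta(1+|t|)^{-2}$ for $|t|\le\tau u$. Since $\mathbb E_fW\le C_\eta$, we may assume $|t|\ge1$. Put $z=1+it/u$ and $N=\lceil|t|\rceil\le u^2$. Then
$$\Phi(t)=\mathbb E_f\big[e^{it\xi(g)}\,\omega(\xi(\mathbf e))\,e^{zR^\sharp}\mathbf 1_\Omega\big],\qquad\omega(\zeta)=\chi(\zeta/u)\,e^{zR^\flat(\zeta)-\frac K2|\zeta|^2}.$$
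By (5) and the choice of $K$, each derivative of $\omega$ is bounded by a polynomial times $e^{-|\zeta|^2}$, uniformly in $t$ and $u$. Hence
$$\omega(\zeta)=\int e^{i\theta\cdot\zeta}\hat\omega(\theta)\,d\theta,\qquad|\hat\omega(\theta)|\le C_\eta(1+|\theta|)^{-D-2}.$$

The moment bound on $R^\sharp$ and the choice of $M$ give $\|(zR^\sharp)^j/j!\|_2\le C_\eta2^{-j}$ for $j\le N$. Let $\mathsf P=\sum_{j<N}(zR^\sharp)^j/j!$. We use Taylor's formula on $\Omega$, and Cauchy–Schwarz on both $\Omega$ and $\Omega^c$, to get
$$\mathbb E_f|\mathsf P|\le C_\eta,\qquad\mathbb E_f\big|e^{zR^\sharp}\mathbf 1_\Omega-\mathsf P\big|\le C_\eta(2^{-N}+e^{-u^2}).$$
So it suffices to bound
$$\int\hat\omega(\theta)\,\mathbb E_f\big[e^{\xi(\psi)}\mathsf P\big]\,d\theta,\qquad\psi=i(tg+\theta\cdot\mathbf e).$$

The region $|\theta|>|t|\,\|g\|_\Sigma/2$ contributes at most $C_\eta t^{-2}$. In the remaining region, $\|tg+\theta\cdot\mathbf e\|_\Sigma\ge c|t|$ and $\|\psi\|_\infty\le C_\eta|t|$. Thus (1) gives $\operatorname{Re}\Lambda_f(\psi)\le-ct^2$.

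The polynomial $\mathsf P$ is a sum of at most $C^N$ forms in $\xi$, of degree at most $mN\le n$, with kernels bounded by $C_\eta^N$. By (2),
$$\big|\mathbb E_f\big[e^{\xi(\psi)}\mathsf P\big]\big|\le\exp\big(C_\eta|t|^{3/2}-ct^2\big).$$
This proves the claim.

#### 4.4.4 Passage to the limit

The terms of $R$ of degree at least three carry a factor $1/u$. By Lemma 2, the mixed moments of $(\xi(g),\xi(\mathbf e),R)$ are therefore within $o(1)$ of those of
$$\Big(G(g_0),\ G(\mathbf e),\ s_0\tbinom r2h_r(w_0^{r-2},G^2)\Big).$$
This vector has degree at most two in $G$, so it has a uniformly bounded exponential moment. Along any sequence of data, a subsequence of the two laws thus has a common weak limit.

The weights $W$ are bounded in $L^2$. So are the Gaussian weights $e^{\mathsf A(G,G)/2}$, because $\mathsf A\le C\delta\,\mathrm{Id}$ by Section 4.3.1. For each fixed $t$, it follows that
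$$\Phi(t)=\mathbb E\,e^{itG(g_0)+\frac12\mathsf A(G,G)}+o(1)=\mathsf d\,e^{-\sigma^2t^2/2}+o(1).$$
Here, with $\alpha_j\le\frac12$ the eigenvalues of $\mathsf A$ on $\mathcal H$,
$$\mathsf d=e^{\frac12\int\mathsf A\,d\Sigma}\prod_j(1-\alpha_j)^{-1/2}e^{-\alpha_j/2},\qquad\sigma^2=\big\langle\Sigma g_0,(\mathrm{Id}-\mathsf A)^{-1}\Sigma g_0\big\rangle.$$
Define
$$a_0(y)=\frac{\mathsf d}{\sqrt{2\pi\sigma^2}},\qquad a(y)=\Big(\frac K{2\pi}\Big)^{D/2}a_0(y).\tag{11}$$
By Proposition 1(a), $a_0$ is uniformly continuous and lies in $[1/C_\eta,C_\eta]$. Dominated convergence in (10) gives
$$u\,\mathbb E_f[q_\pm(Y)W]=a_0(y)\int q_\pm+o(1).$$
Since $W\ge0$ and $\int q=1$, the formula for $p(y)$ follows.

Lemmas 1 and 2 also hold for $G$, with $\kappa_l=0$ for $l\ne2$. The same proof therefore applies to $Z$, with $F(\nu)=h_r(\nu^r)$ and $f=u\phi_0$. ∎

## Appendix A Proof of Lemma 1

Let $\mathfrak A$ be the $\ell^1$-sum over $l\ge0$ of the spaces of symmetric signed measures on $S^l$. With the symmetrized tensor product, it is a commutative Banach algebra. For small $a>0$, put
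$$E_i=\exp(a\delta_{(i,X_i)})-1,\qquad\mathcal Z_k=\mathbb E\prod_{i\le k}(1+E_i),\qquad\mathcal Z_0=1.$$
Then $\|E_i\|\le\theta:=e^a-1$. For $l\ge2$, the degree $l$ component of $\log\mathcal Z_n$ is $a^ln^{l/2}\kappa_l/l!$.

Let $\pi_j$ be the law of $X_j$. For $i<j$, write $P^{j-i}(z,\cdot)=\pi_j+\Delta_{ij}(z,\cdot)$. Then $\|\Delta_{ij}(z,\cdot)\|_{\rm TV}\le2L\rho^{j-i}$.

Expand $\mathcal Z_k-\mathcal Z_{k-1}$ over the index sets that contain $k$, and insert this decomposition in each transition. Group the terms by the last index $j$ that carries a factor $\pi_j$. This gives
$$\mathcal Z_k=\mathcal Z_{k-1}+\sum_{j\le k}\mathsf w_{jk}\mathcal Z_{j-1},$$
where
$$\mathsf w_{jk}=\sum_{j=i_1<\dots<i_l=k}\int E_{i_1}\cdots E_{i_l}\,d\big(\pi_j\otimes\Delta_{i_1i_2}\otimes\dots\otimes\Delta_{i_{l-1}i_l}\big).$$
For small $\theta$,
$$\|\mathsf w_{jk}\|\le\theta\big(\rho(1+2L\theta)\big)^{k-j}\le\theta\rho^{(k-j)/2}.$$

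Put $\varrho=1-\rho^{1/4}$, and take $\theta\le\varrho^2$. The ratios $\mathsf r_k=\mathcal Z_k/\mathcal Z_{k-1}$ satisfy
$$\mathsf r_k=1+\sum_{j\le k}\mathsf w_{jk}(\mathsf r_j\cdots\mathsf r_{k-1})^{-1}.$$
If $\|\mathsf r_i-1\|\le\varrho$ for all $i<k$, then $\|\mathsf r_i^{-1}\|\le\rho^{-1/4}$ for those $i$, and so $\|\mathsf r_k-1\|\le\theta/\varrho\le\varrho$. By induction, $\|\log\mathcal Z_n\|\le Cn$. This is the bound on $\kappa_l$ for $l\ge2$. The bound on $\kappa_1$ follows from Assumption 1.

For complex $f$ with $\|f\|_\infty\le c\sqrt n$, the series $\sum_l\kappa_l(f^{\otimes l})/l!$ thus converges, and its exponential is $\mathbb Ee^{v(f)}$. The tilted cumulants $\kappa_l^f=\sum_{j\ge0}\kappa_{l+j}(\cdot,f^{\otimes j})/j!$ satisfy
$$\|\kappa_2^f-\Sigma\|_{\rm TV}\le C\|f\|_\infty/\sqrt n,\qquad\|\kappa_l^f\|_{\rm TV}\le l!\,C^ln^{1-l/2}\quad(l\ge2).\tag{12}$$
This gives (1). Differentiating in $N$ directions gives
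$$\mathbb E_f\,b(\xi^N)e^{\xi(\psi)}=e^{\Lambda_f(\psi)}\int b\,d\mathsf M_N.$$
Here $\mathsf M_N$ is the sum, over partitions of $[N]$, of the tensor products of the measures $\kappa_l^{f+\psi}$, with $\kappa_1^{f+\psi}-\kappa_1^f$ in place of the first cumulant. The identity holds first for product kernels. It extends to all $b$ because both sides are measures.

By the exponential formula,
$$\|\mathsf M_N\|_{\rm TV}\,a^N/N!\le\exp(C\|\psi\|_\infty a+Ca^2)\qquad\text{for }0<a\le c\sqrt n.$$
The choice $a=c\sqrt N$ proves (2). ∎

## Appendix B Proof of Lemma 2

Take $\psi=0$ in $\mathsf M_N$, and write each $\kappa_2^f$ as $\Sigma+(\kappa_2^f-\Sigma)$. Group the terms by the set $B$ of variables that are not paired by $\Sigma$. This gives
$$\mathsf M_N=\sum_{B\subset[N]}\mathsf R_B\otimes\mathsf M^G_{B^c},$$
where $\mathsf M^G$ is the Gaussian moment measure and $\mathsf R_\emptyset=1$. By (12), if $|B|=j$ and $0<a\le c\sqrt n$, then
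$$\|\mathsf R_B\|_{\rm TV}\,a^j/j!\le\exp\big(CA\varepsilon a^2+Ca^3/\sqrt n\big).$$
For $j\le2mAu^2$, take $a=\varepsilon^{-1/3}\sqrt j$. We get
$$\|\mathsf R_B\|_{\rm TV}\le\big(C_A\,\varepsilon^{1/3}\sqrt j\big)^j.$$
This proves the assertion on mixed moments.

It suffices to prove the norm bound for even $p\le2Au^2$. Take $N=kp$. In each term, freeze the variables in $B$ and apply Hölder's inequality to the $p$ Gaussian factors. By Wick's formula, a factor with $l\ge1$ frozen variables has $L^p$ norm at most $CAp^{(k-l)/2}$. Summing over $B$,
$$\|b(\xi^k)\|_p\le\|b(G^k)\|_p+\sum_{l=1}^k\binom kl CA\,p^{(k-l)/2}\big(C_A\varepsilon^{1/3}\sqrt{kp}\big)^l=\|b(G^k)\|_p+o(1)\,p^{k/2}.$$

We finish with a consequence of Latała's moment estimate [22], in the form given in [2, Theorem 1.3]. If $\mathsf Z$ is a Gaussian polynomial of degree $k$ whose top chaos has kernel $b$, then for $p\ge2$,
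$$\|\mathsf Z\|_p\le C_k\big(\|b\|_{\rm op}\,p^{k/2}+\|\mathsf Z\|_2\,p^{(k-1)/2}\big).$$
The constant does not depend on the dimension, so the bound applies to $b(G^k)$ by approximation. Since $\|b(G^k)\|_2\le CA$, the lemma follows. ∎

## Appendix C Proof of Lemma 3

We may assume $\mathcal E>0$. Put $\Delta=\mathbb E_{\mathbb Q}\xi$, $\theta=\varepsilon^{1/4}$ and $a=\sqrt{2\mathcal E}$. Let $g$ satisfy $\|g\|_\Sigma+\theta\|g\|_\infty=1$. Then $\|ag\|_\infty\le C_Au/\theta$, and (1) gives
$$\Lambda_f(ag)\le\frac{a^2}2\Big(\|g\|_\Sigma^2+C_A\frac\varepsilon\theta\|g\|_\infty^2\Big)\le\frac{a^2}2.$$
The entropy inequality $a\Delta(g)\le\mathcal E+\Lambda_f(ag)$ and homogeneity yield, for every bounded $g$,
$$|\Delta(g)|\le\sqrt{2\mathcal E}\,\big(\|g\|_\Sigma+\theta\|g\|_\infty\big).$$
By the Hahn–Banach theorem, $\Delta$ is the sum of two functionals, each dominated by one of the two terms. The first is an element $\Delta_1$ of $\mathcal H$, by the Riesz theorem. The second is the measure $\Delta-\Delta_1$, whose total variation is at most $\theta\sqrt{2\mathcal E}$. ∎
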